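# The height of the critical beta-splitting tree: Airy correction and limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n$ be the height of Aldous's discrete critical beta-splitting tree with $n$ leaves. Ma recently proved that $H_n/\log^2 n$ converges to a constant close to $0.976$, and asked for the second-order behaviour. We show that

$$H_n\approx 0.976\,\log^2 n-1.610\,\log^{4/3}n-0.567\,\log n+1.951\,Y\log n ,$$

where the four constants are explicit and $Y$ is a randomly shifted Gumbel variable. The approximation holds in distribution, with all moments, and in total variation. The first two terms also describe the almost sure behaviour.

## 1. Introduction

Put $r_n=\sum_{j=1}^{n-1}1/j$. In the critical beta-splitting tree [2], a clade of $n\ge2$ leaves splits into clades of sizes $j$ and $n-j$ with probability

$$\frac1{2r_n}\Big(\frac1j+\frac1{n-j}\Big),\qquad 1\le j\le n-1 .$$

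The two clades then evolve independently until only singletons remain. Let $H_n$ be the largest number of edges between the root and a leaf, so $H_1=0$ and $H_n\le n-1$.

The trees have a standard coupling in which the $n$-leaf tree is obtained from the $(n+1)$-leaf tree by deleting a leaf and suppressing its parent [4, Theorem 2.3 and Remark 2.7]. In this coupling $H_n$ is nondecreasing in $n$. Throughout, $L=\log n$.

### Previous results

Aldous and Pittel [5] showed that a uniformly chosen leaf has depth about $(3/\pi^2)L^2$, with Gaussian fluctuations of order $L^{3/2}$. They also showed that $H_n=O(L^2)$ with high probability. Aldous and Janson [3, Open Problem 4] asked for the limit of $H_n/L^2$.

The best result so far is due to Ma [14], who proved that $H_n/L^2\to1/(2v)$ almost surely and in all moments, with $v$ as defined below. The continuous-time height is a different quantity, of order $L$, whose limit law was found in [9, 15].

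Ma [14, Open Problem 1.2] poses the problem of determining the second-order fluctuations of $H_n$. He asks two specific questions.

1. Does $(H_n-L^2/(2v))/L^{3/2}$ have a nondegenerate limit law, perhaps Gaussian?
2. Alternatively, does the scale $L^{4/3}$ govern the almost sure second-order behaviour?

We solve this problem.

### The result

Let $\psi$ be the digamma function, $\gamma$ Euler's constant, and $-a=-2.3381\ldots$ the largest zero of the Airy function $\mathrm{Ai}$. Define $\theta$ by

$$\theta\psi'(\theta)=\psi(\theta)+\gamma .$$

The left side minus the right side is strictly decreasing. It equals $\pi^2/3-3>0$ at $2$ and $\pi^2/2-21/4<0$ at $3$. Thus $2<\theta<3$, and numerically $\theta\approx2.410$. Set

$$v=\psi'(\theta),\qquad \sigma^2=-\psi''(\theta),\qquad \kappa=\psi'''(\theta),$$

$$b=\Big(\frac{\sigma^2}{2v\theta}\Big)^{1/3},\qquad c_*=\frac1\theta+\frac{v\theta}2-\frac{\kappa}{6\sigma^2},$$

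and define the centring

$$m(x)=\frac1v\Big(\frac{x^2}2-\frac34\,ab\,x^{4/3}+(\gamma-c_*)x\Big).$$

To describe the limit, let $(X_i(t))_i$ be the fragment masses in the homogeneous fragmentation where each mass splits in proportions $(s,1-s)$ at rate $ds/(2s(1-s))$, $0<s<1$. Let

$$D=\lim_{t\to\infty}\sum_i\big(-\log X_i(t)-vt\big)\,e^{\theta vt}X_i(t)^\theta$$

be the limit of its derivative martingale. Let $\mathcal G$ be an independent standard Gumbel variable, and put

$$Y=\frac{\mathcal G+\log D}{\theta}-y_0 .$$

Here $y_0$ is the unique constant for which $e^{\theta y}\,\mathbb P(Y>y)=Ay+o(1)$ as $y\to\infty$, for some $A>0$. Lemma 2 shows that $y_0$ exists.

**Theorem 1.** As $n\to\infty$:

**(a)** $v\,(H_n-m(L))/L\to Y$ in distribution and with all moments. In particular,
$$\mathbb EH_n=m(L)+\frac{\mathbb EY}{v}L+o(L),\qquad \operatorname{Var}H_n\sim\frac{\operatorname{Var}Y}{v^2}L^2 .$$

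**(b)** The total variation distance between the laws of $H_n$ and $\lceil m(L)+YL/v\rceil$ tends to $0$.

**(c)** In the standard coupling, $H_n=m(L)+O(L\log L)$ almost surely. In particular,
$$\frac{H_n-L^2/(2v)}{L^{4/3}}\longrightarrow-\frac{3ab}{4v}\approx-1.610\qquad\text{almost surely.}$$

So the answer to Ma's first question is no, and the answer to the second is yes. The $L^{4/3}$ term is deterministic. The fluctuations have order $L$, which is smaller than for a single leaf, and they are not Gaussian.

### Method

We start from the exchange of space and time that Corre [10], building on Chauvin and Rouault [8], used for the binary search tree. The generation $h$ is treated as time and the log-size as space. If $T_h=\min\{\log n:H_n>h\}$, then

$$u_h(n):=\mathbb P(H_n>h)=\mathbb P(T_h\le\log n).$$

Writing $x\oplus x'=x+x'-xx'$ and conditioning on the first split gives

$$u_{h+1}(n)=\frac1{r_n}\sum_{j=1}^{n-1}\frac{u_h(j)\oplus u_h(n-j)}{j}\quad(n\ge2),\qquad u_0(n)=\mathbf 1_{n\ge2}. \tag{1}$$

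In Corre's setting the exchange produces a homogeneous branching random walk, and Aïdékon's theorem [1] applies. Here the factor $1/r_n$ makes the front slow down as it advances. We construct sub- and supersolutions of (1) by joining a travelling wave to a corrected Airy function.

The slowing down also helps. A bounded shift in $h$ moves the front by only $o(1)$, so the initial condition can be absorbed into such a shift. This is why a comparison argument determines the centring exactly.

Corrections of this type are known for time-inhomogeneous branching processes and Fisher–KPP equations. See Fang and Zeitouni [13] for their order, and Nolen, Roquejoffre and Ryzhik [18], Maillard and Zeitouni [16] and Mallein [17] for the Airy constant. Those works motivate our ansatz, but we do not use their results.

## 2. The travelling wave

Define

$$\mathcal Lf(y)=\int_0^1\big[f(y-\log s)+f(y-\log(1-s))-f(y)\big]\frac{ds}s=\int_0^\infty\frac{f(y+t)-e^{-t}f(y)}{1-e^{-t}}\,dt,$$

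$$\mathcal Qf(y)=\int_0^1f(y-\log s)\,f(y-\log(1-s))\,\frac{ds}s .$$

We use two published results.

**Fact A** (Berestycki, Harris and Kyprianou [6], Theorems 1 and 2 and the critical wave asymptotics proved there). Almost surely $0<D<\infty$. Every translate $w$ of the function $y\mapsto1-\mathbb E\exp(-De^{-\theta y})$ satisfies

$$vw'=\mathcal Lw-\mathcal Qw, \tag{2}$$

and $w(y)=O(ye^{-\theta y})$ as $y\to\infty$.

Our fragmentation is conservative, with Laplace exponent $p\mapsto\psi(p+1)+\gamma$. In the notation of [6], $\underline p=-1$, $\bar p=\theta-1$, and the critical speed is $v$.

**Fact B** (a case of Deny's theorem [11]). Let $\xi>0$ be a random variable with a density. A continuous function $f:\mathbb R\to[0,\infty)$ satisfying $f(y)=\mathbb Ef(y+\xi)$ for all $y$ is constant.

Let $\Pi(dt)=e^{-\theta t}(1-e^{-t})^{-1}dt$ on $(0,\infty)$. Its first three moments are $v,\sigma^2,\kappa$, and all higher moments are finite. Gauss's integral for $\psi$ and the identity $\psi(\theta)+\gamma=v\theta$ give

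$$e^{\theta y}(\mathcal L-v\partial_y)(e^{-\theta y}f)=\mathcal Af,\qquad \mathcal Af(y):=\int\big[f(y+t)-f(y)-tf'(y)\big]\Pi(dt). \tag{3}$$

The next lemma uses a renewal argument in the spirit of [12]. Related expansions for branching random walks appear in [7].

**Lemma 2.** The constant $y_0$ exists and is unique. The function $w(y)=\mathbb P(Y>y)$ is smooth and strictly decreasing, and $g(y)=e^{\theta y}w(y)$ is nondecreasing. Moreover, for every $k\ge0$:

1. $|w^{(k)}|\le C_kw$ on $\mathbb R$.
2. $g(y)=Ay+R(y)$, where $A>0$ and $|R^{(k)}(y)|\le C_ke^{-2y}$ for $y\ge0$.
3. For some $c_0>0$, we have $\mathcal Qw(y)\ge c_0(1+|y|)$ for $y\le0$, and $q(y):=e^{\theta y}\mathcal Qw(y)\ge c_0e^{-\theta y}$ for $y\ge0$.

*Proof.* Start with any translate $w$ from Fact A. Smoothness and assertion 1 follow from $|(x\partial_x)^k(1-e^{-x})|\le C_k(1-e^{-x})$. The function $g$ is nondecreasing because $(1-e^{-x})/x$ is decreasing.

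We have $q(y)\le g(y)\int_y^\infty w$. By Fact A and $\theta>2$, this is at most $Ce^{-2y}$ on $\mathbb R$. Assertion 1 gives $|q^{(k)}|\le C_kq$.

Equations (2) and (3) say that $\mathcal Ag=q$. If $\xi$ has density $\Pi((t,\infty))/v$, Tonelli's theorem turns this into

$$g'(y)=\mathbb Eg'(y+\xi)-q(y)/v .$$

Let $(S_i)$ be a random walk from $0$ with steps distributed as $\xi$, and put

$$\Lambda(y)=v^{-1}\sum_{i\ge0}\mathbb Eq(y+S_i).$$

Since $\mathbb Ee^{-2\xi}<1$, the function $\Lambda$ and each of its derivatives are $O(e^{-2y})$. The positive function $g'+\Lambda$ satisfies the equation in Fact B, so it is a constant $A>0$. Hence

$$g(y)=Ay+A'+\int_y^\infty\Lambda$$

for some constant $A'$. Exactly one translate of $w$ has $A'=0$. This defines $y_0$ and proves assertion 2.

For assertion 3, restrict the integral defining $\mathcal Qw$. If $y\le0$, use $s\in[e^y/4,1/2]$, where both factors are at least $w(\log4)$. If $y\ge0$, use $s\in[1/4,1/2]$ together with $w(x)\ge w(0)e^{-\theta x}$ for $x\ge0$. ∎

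## 3. The barriers

### The Airy profile

Let $f_0(z)=\mathrm{Ai}(z-a)/\mathrm{Ai}'(-a)$. Then

$$f_0''=(z-a)f_0,\qquad f_0(0)=0,\qquad f_0'(0)=1,\qquad f_0>0\text{ on }(0,\infty).$$

Put $\mu=\kappa/(3\sigma^2)$. Let $P$ be the quadratic polynomial with

$$P(0)=0,\qquad -2P'(z)=\Big(\mu+\frac1\theta\Big)(z-a)+\frac z{3\theta},$$

and let $f_1=Pf_0$. Then

$$-f_1''+(z-a)f_1-\mu f_0'''-\frac{z-a}\theta f_0'+\frac{f_0-zf_0'}{3\theta}+\frac{v\theta}2f_0=c_*f_0 . \tag{4}$$

To check this, use $-f_1''+(z-a)f_1=-P''f_0-2P'f_0'$ and $f_0'''=f_0+(z-a)f_0'$. The coefficient of $f_0'$ vanishes by the choice of $P$. The coefficient of $f_0$ is

$$\Big(\frac\mu2+\frac2{3\theta}\Big)-\mu+\frac1{3\theta}+\frac{v\theta}2=c_* .$$

On $[-1,\infty)$, the functions $f_0,f_1$ and all their derivatives are bounded and decay faster than any power.

### Definition of the barriers

Fix $\varepsilon\in(0,1)$ and a sign $\pm$. The upper sign will give the upper barrier. Set

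$$\lambda=1\pm\varepsilon,\qquad c=c_*\mp\varepsilon,\qquad M(\rho)=m(\rho)\pm\varepsilon\rho/v .$$

For large $\rho$ and real $y$, write

$$\ell=b\rho^{1/3},\qquad \eta=1/\ell,\qquad z=\eta y .$$

Then

$$vM'(\rho)=\rho-a\ell+\gamma-c,\qquad \frac{v\theta}\rho=\frac{\sigma^2}2\eta^3. \tag{5}$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For a constant $B\ge1$ to be chosen later, define

$$\Phi(\rho,y)=\ell f_0(z)+f_1(z),$$

$$W(\rho,y)=w(y)+\chi(y)e^{-\theta y}\big[A(\Phi(\rho,y)-y)\pm B\eta\big].$$

For large $h$, let $\rho_h$ be the large solution of $M(\rho_h)=h$, and put

$$U_h(n)=W(\rho_h,\rho_h-\log n).$$

The barrier is $\lambda U_h$.

**Convention.** In Sections 3 and 4, all estimates hold for $\rho$ sufficiently large in terms of $\varepsilon$ and $B$. Constants $C$ and $O(\cdot)$ may depend on $\varepsilon$ but **not on $B$**. Constants $C_B$ and $O_B(\cdot)$ may depend on both. None depends on $\rho$, $y$ or $n$. The symbol $\partial^\alpha$ denotes any derivative in $(\rho,y)$ of order at most $3$, including order $0$.

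### Elementary bounds

For $y\ge-1$ we have $\partial_y^k\partial_\rho^j\Phi=O(\eta^{k-1}\rho^{-j})$. Since $f_0(0)=f_1(0)=0$ and $f_0'(0)=1$, we also have

$$\Phi-y=O(\eta(1+|y|)^2),\qquad \Phi_y-1=O(\eta(1+|y|)).$$

Consequently

$$|\partial^\alpha(W-w)|\le C_B\,\eta\,(1+|y|)^2e^{-\theta y}\,\mathbf 1_{y\ge-1}. \tag{6}$$

In particular, $W(\rho,\cdot)\to w$ uniformly as $\rho\to\infty$. As $\theta>2$, Lemma 2 and (6) give

$$|\partial^\alpha W|\le C\min(1,e^{-2y}). \tag{7}$$

For $y\ge0$, put $G=e^{\theta y}W=R+A\Phi\pm B\eta$. On this half-line,

$$G=A\ell f_0(z)+O(1),\qquad \partial^\alpha G=O(1)\ \ (|\alpha|\ge1),\qquad |\partial^\alpha W|\le C\ell e^{-\theta y}. \tag{8}$$

**Lemma 3.** For the upper sign, $W\ge0$ everywhere. For the lower sign, $W\le0$ when $y\ge\rho/2$.

*Proof.* Take the upper sign. If $y\le\ell^{1/3}$, then (6) gives $|W-w|\le w$, because $w(y)\ge g(-1)e^{-\theta y}$ for $y\ge-1$. If $y\ge\ell^{1/3}$, then $R=O(\eta^2)$ and

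$$\Phi=(\ell+P)f_0\ge-|P|f_0\mathbf 1_{|P|>\ell}\ge-\eta^2|P|^3f_0\ge-C\eta^2 .$$

So the term $B\eta$ makes $G$ positive.

For the lower sign and $y\ge\rho/2$, both $R$ and $\Phi$ are $O(\eta^2)$. So the term $-B\eta$ makes $G$ negative. ∎

## 4. The main estimate

Define the residual

$$\mathcal E_h(n)=r_nU_{h+1}(n)-\sum_{j=1}^{n-1}\frac{U_h(j)+U_h(n-j)-\lambda U_h(j)U_h(n-j)}j .$$

If $\lambda U$ is substituted for $u$ in (1), the left side minus the right side equals $\lambda\mathcal E_h(n)/r_n$.

**Proposition 4.** There are $B$ and $h_0$ such that $\pm\mathcal E_h(n)\ge0$ whenever $n\ge h\ge h_0$.

*Proof.* Write $\rho=\rho_h$ and $y=\rho-\log n$. Then $y\le\rho$ and $1/n=O(\rho^{-2})=O(\eta^6)$. Put $\omega(s)=W(\rho,y-\log s)$ for $0<s\le1$, with $\omega(0)=0$, and

$$J(s)=\frac{\omega(1-s)-\omega(1)}s+\frac{\omega(s)}s\big(1-\lambda\omega(1-s)\big).$$

Then

$$\mathcal E_h(n)=r_n\big(U_{h+1}(n)-U_h(n)\big)-\frac1n\sum_{j=1}^{n-1}J(j/n),\qquad \int_0^1J=\mathcal LW-\lambda\mathcal QW. \tag{9}$$

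**Step 1: replacing the sum by the integral.** The error is at most $n^{-1}\big(\sup|J|+\int_0^1|J'|\big)$.

Suppose $y\ge0$. By (7), (8) and $\theta>2$, we have $\omega\in C^2[0,1]$, with norm at most $C\min(1,\ell e^{-\theta y})$. Hence $sJ(s)$ vanishes at $0$ and has $C^2$ norm $O(\ell e^{-\theta y})$. It follows that $J$ has $C^1$ norm $O(\ell e^{-\theta y})$. The error is therefore $O(\eta^5e^{-\theta y})$.

Suppose $y<0$, and put $s_0=e^y$. By (7),

$$|\omega^{(k)}(s)|\le Cs^{-k}\min(1,s^2/s_0^2),\qquad k=0,1,2 .$$

On $[1/2,1)$ this gives $|J|+|J'|\le C/s_0$. On $(0,1/2]$ the function $\omega(1-s)$ has bounded $C^2$ norm, so

$$|J|\le C/s_0,\qquad |J'|\le C/s_0+C\min(s^{-2},s_0^{-2}).$$

The error is therefore $O(1/(ns_0))=O(e^{-\rho})$.

**Step 2: the time increment.** Let $\delta=\rho_{h+1}-\rho_h$. Since $M''=O(1)$,

$$\delta=\frac1{M'(\rho)}+O(\rho^{-3})=\frac v\rho\big(1+O(\eta^2)\big).$$

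Also $r_n=\rho-y+\gamma+O(\rho^{-2})$ and $U_{h+1}(n)=W(\rho+\delta,y+\delta)$. We write $\nabla=\partial_\rho+\partial_y$.

**Step 3: the case $y<0$.** By (6) and (7),

$$r_n\big(U_{h+1}(n)-U_h(n)\big)=r_n\big(\delta\nabla W+O(\delta^2)\big)=vw'(y)+O_B(\eta(1+|y|)).$$

Let $d=W(\rho,\cdot)-w$. By (6), $\|d\|_\infty+\|d'\|_\infty+\|d\|_1=O_B(\eta)$. The second formula for $\mathcal L$ then gives $\mathcal Ld=O_B(\eta)$. Moreover,

$$|\mathcal QW-\mathcal Qw|\le\|d\|_\infty\int_y^\infty|W|+\|d\|_1=O_B(\eta(1+|y|)).$$

Using (2), (9) and Step 1, we obtain

$$\mathcal E_h(n)=\pm\varepsilon\mathcal Qw(y)+O_B(\eta(1+|y|)).$$

For any fixed $B$, this has the required sign for large $h$, by Lemma 2(3).

**Step 4: expansion for $y\ge0$.** Define

$$V=\frac{y-a\ell-c}{\rho-a\ell+\gamma-c}.$$

Then $V=O(1)$, because $0\le y\le\rho$. By (5),

$$v\theta V=\frac{\sigma^2}2\eta^2(z-a-c\eta)\big(1+O(\eta^2)\big). \tag{10}$$

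Step 2 gives

$$r_n\delta=v(1-V)+O(\rho^{-2}),\qquad r_n\delta^2=\frac{v^2}\rho\big(1+O(\eta^2(1+z))\big)=O(\eta^3).$$

By (8), $e^{\theta y}\nabla^2W=\theta^2A\ell f_0(z)+O(1)$. Taylor's formula to second order, with the remainder bounded by (8), yields

$$e^{\theta y}r_n\big(U_{h+1}(n)-U_h(n)\big)=v(1-V)(G_\rho+G_y-\theta G)+A\frac{\sigma^2}2\eta^2\,\frac{v\theta}2f_0(z)+O(\eta^3).$$

Combining this with (3), (9) and Step 1,

$$e^{\theta y}\mathcal E_h(n)=\mathcal BG+\lambda e^{\theta y}\mathcal QW+A\frac{\sigma^2}2\eta^2\,\frac{v\theta}2f_0(z)+O(\eta^3), \tag{11}$$

where $\mathcal B$ is the linear operator

$$\mathcal BG=-\mathcal AG+vV(\theta G-G_y)+v(1-V)G_\rho .$$

The operators $\mathcal A$ and $\mathcal Q$ only involve arguments in $[y,\infty)$. We may therefore substitute $G=R+A\Phi\pm B\eta$ and treat the terms separately.

*The wave terms.* Since $\mathcal A$ annihilates linear functions, $\mathcal AR=q$. By Lemma 2(2) and (10),

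$$\mathcal BR=-q+O(\eta e^{-2y}+\eta^3).$$

By (6) and the bound $w(x)\le C(1+x)e^{-\theta x}$ for $x\ge0$,

$$e^{\theta y}\mathcal QW=q+O_B\big(\eta(1+y)^4e^{-\theta y}\big)=q+O_B(\eta e^{-2y}).$$

*The constant term.* We have $\mathcal B(B\eta)=v\theta VB\eta+O(B\eta^4)$, and $B\eta^4\le\eta^3$.

*The Airy term.* Since $\partial_y^4\Phi=O(\eta^3)$, Taylor's formula inside (3) gives

$$\mathcal A\Phi=\frac{\sigma^2}2\Big[\eta f_0''+\eta^2\big(f_1''+\mu f_0'''\big)\Big]+O(\eta^3).$$

By (10) and the rapid decay of $f_0$, $f_1$ and their derivatives,

$$vV(\theta\Phi-\Phi_y)=\frac{\sigma^2}2\Big[\eta(z-a)f_0+\eta^2\Big((z-a)\Big(f_1-\frac{f_0'}\theta\Big)-cf_0\Big)\Big]+O(\eta^3).$$

Finally, $d\ell/d\rho=\ell/(3\rho)$ and (5) give

$$v(1-V)\Phi_\rho=\frac{\sigma^2}2\,\eta^2\,\frac{f_0-zf_0'}{3\theta}+O(\eta^3).$$

Insert these expressions into (11). The Airy terms of order $\eta$ cancel because $f_0''=(z-a)f_0$. By (4), those of order $\eta^2$ sum to $A\frac{\sigma^2}2\eta^2(c_*-c)f_0$. Since $c_*-c=\lambda-1=\pm\varepsilon$, we arrive at

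$$\pm e^{\theta y}\mathcal E_h(n)\ \ge\ \varepsilon q(y)+\varepsilon A\frac{\sigma^2}2\eta^2f_0(z)+v\theta VB\eta-C_1\eta^3-C_B\,\eta e^{-2y}, \tag{12}$$

where $C_1$ does not depend on $B$.

**Step 5: the sign for $y\ge0$.** Fix $B\ge1$ with $B\sigma^2/4\ge C_1+1$.

If $z\ge a+1$, then (10) gives $v\theta VB\eta\ge(C_1+1)\eta^3$. Also $C_B\eta e^{-2y}\le\eta^3$, because $y\ge\ell$. So the right side of (12) is nonnegative.

If $0\le z\le a+1$, then $f_0(z)$ is at least a positive constant times $z$. By Lemma 2(3) and (10), the right side of (12) is at least

$$c_1\big(e^{-\theta y}+\eta^3y\big)-C_B\big(\eta^3+\eta e^{-2y}\big)$$

for some $c_1>0$. There are two subcases.

- If $y\le\log\ell$, then $\eta^3+\eta e^{-2y}\le2\eta^{3-\theta}e^{-\theta y}$.
- If $y\ge\log\ell$, then $\eta^3+\eta e^{-2y}\le2\eta^3y/\log\ell$.

Since $\theta<3$ and $\ell\to\infty$, the positive terms dominate in both subcases. ∎

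## 5. Comparison

From now on, a superscript $\pm$ distinguishes the two barriers.

**Proposition 5.** For each $\varepsilon\in(0,1)$ there are integers $h_0$ and $K$ such that, for all $h\ge h_0$ and $n\ge1$,

$$u_{h-h_0}(n)\ge(1-\varepsilon)U_h^-(n),\qquad u_{h+K}(n)\le(1+\varepsilon)U_h^+(n). \tag{13}$$

*Proof.* Take $h_0$ large. We use the following monotonicity property:

$$x_1\le x_1'\le1\ \text{ and }\ x_2\le\min(x_2',1)\quad\Longrightarrow\quad x_1\oplus x_2\le x_1'\oplus x_2\le x_1'\oplus x_2'. \tag{14}$$

*Lower bound.* By (6), $(1-\varepsilon)U_{h_0}^-\le1$. By Lemma 3, $U_{h_0}^-(1)\le0$. This proves the bound at $h=h_0$.

Assume it holds at $h$. If $n\le h$, then $\rho^-_{h+1}-\log n\ge\rho^-_{h+1}/2$, so $U_{h+1}^-(n)\le0$ by Lemma 3. If $n>h$, the bound at $h+1$ follows from (1), (14) and Proposition 4.

*Upper bound.* As $n\to\infty$, $U_{h_0}^+(n)\to1$. Choose $K$ so that $(1+\varepsilon)U_{h_0}^+(n)\ge1$ for $n\ge K$. For $n\le K$ we have $u_{h_0+K}(n)=0$, while $U_{h_0}^+\ge0$ by Lemma 3. This proves the bound at $h=h_0$.

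Assume it holds at $h$. If $n\le h$, then $u_{h+1+K}(n)=0$ and Lemma 3 applies again. So let $n>h$ and $y=\rho_h^+-\log n$. Define $y_\varepsilon$ by $(1+\varepsilon)w(y_\varepsilon)=1$. Recall that $w$ is strictly decreasing and that $W^+\to w$ uniformly.

- If $y\le y_\varepsilon-1/3$, then $(1+\varepsilon)U_{h+1}^+(n)\ge1$, and there is nothing to prove.
- Otherwise, $y+\log(n/j)>y_\varepsilon+1/3$ for every $j\le n/2$, so $(1+\varepsilon)U_h^+(j)\le1$ for these $j$. Thus (14) applies to each summand of (1), with the smaller clade placed first. Proposition 4 completes the induction. ∎

Let $\rho_h^*$ be the large solution of $m(\rho_h^*)=h$. For fixed $t$,

$$M^\pm(\rho+t)=m(\rho)+(t\pm\varepsilon+o(1))\rho/v .$$

Hence $\rho^\pm_{h+k}=\rho_h^*\mp\varepsilon+o(1)$ for each fixed integer $k$. By (6) and (13), as $h\to\infty$ and uniformly in $n$,

$$(1-\varepsilon)w(\rho_h^*+\varepsilon-\log n)-o(1)\le u_h(n)\le(1+\varepsilon)w(\rho_h^*-\varepsilon-\log n)+o(1).$$

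Since $w$ is Lipschitz and $\varepsilon$ is arbitrary,

$$\lim_{h\to\infty}\ \sup_{n\ge1}\big|u_h(n)-w(\rho_h^*-\log n)\big|=0. \tag{15}$$

## 6. Proof of Theorem 1

We first need tail bounds.

**Lemma 6.** There is a constant $C$ such that, for all large $n$ and all $t\ge0$,

$$\mathbb P\big(H_n>m(L)+C(1+t)(L+t)\big)\le Ce^{-2t},$$

$$\mathbb P\big(H_n\le m(L)-C(1+t)L\big)\le Ce^{-t}.$$

*Proof.* Use Proposition 5 with $\varepsilon=1/2$. By (7),

$$u_{h+K}(n)\le Cn^2e^{-2\rho_h^+}\qquad(h\ge h_0,\ n\ge1). \tag{16}$$

Taking $h=\lceil M^+(L+t)\rceil$ proves the first inequality.

For the second, fix an integer $h\ge0$ and write $F_n=\mathbb P(H_n\le h)$. Choose $y_1\le-1$ with $w(y_1)\ge1/2$, and let $N=\lceil\exp(\rho^-_{h+h_0}-y_1)\rceil$. Since $W^-=w$ on $(-\infty,-1]$, (13) gives $F_n\le3/4$ for $n\ge N$. We claim that

$$F_n\le C_0N/n\quad\text{for all }n\ge1,\qquad\text{where } C_0=2e^8. \tag{17}$$

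This is trivial for $n\le C_0N$. For larger $n$ we use induction. Let $I$ be the size of the smaller clade at the first split. The splitting law gives

$$\mathbb E\frac I{n-I}\le\sum_{j\le n/2}\frac n{r_n(n-j)^2}\le\frac2{r_n},\qquad \mathbb P(I\ge N)\ge\frac1{r_n}\sum_{N\le j<n/2}\frac1j\ge\frac8{r_n}.$$

Therefore

$$F_n\le\mathbb P(H_n\le h+1)=\mathbb E[F_IF_{n-I}]\le\frac{C_0N}n\,\mathbb E\Big[F_I+\frac I{n-I}\Big].$$

The last expectation is at most $1-\frac14\cdot\frac8{r_n}+\frac2{r_n}=1$. This proves (17).

Now $M^-(L)=m(L)-O(L)$, and $0<(M^-)'\le C'L$ on $[\rho^-_{h_0},L]$. So for a large enough $C$, the condition $0\le h\le m(L)-C(1+t)L$ implies $\rho^-_{h+h_0}\le L-t$. The second inequality now follows from (17). ∎

**Proof of (a).** Fix $y\in\mathbb R$ and let $h=\lfloor m(L)+yL/v\rfloor$. Then $\rho_h^*=L+y+o(1)$. By (15),

$$\mathbb P\big(H_n>m(L)+yL/v\big)\to w(y)=\mathbb P(Y>y).$$

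Lemma 6 shows that every absolute moment of $(H_n-m(L))/L$ is bounded in $n$. Hence all moments converge. ∎

**Proof of (b).** With $y$ and $h$ as in the proof of (a), equation (1) gives

$$r_n\mathbb P(H_n=h+1)=\sum_{j=1}^{n-1}\frac{u_h(n)-\big(u_h(j)\oplus u_h(n-j)\big)}j .$$

Fix $\tau\in(0,1)$. By (15), the sum over $j\ge\tau n$ converges to

$$\int_\tau^1\Big[w(y)-\big(w(y-\log s)\oplus w(y-\log(1-s))\big)\Big]\frac{ds}s .$$

The standard coupling gives $u_h(n)\ge u_h(n-j)$. So each numerator is at least $-u_h(j)$, and (16) gives $u_h(j)\le C_y(j/n)^2$. The sum over $j<\tau n$ is thus at least $-C_y\tau^2$.

Let $\tau\to0$. Using (2) and $r_n\sim L$, we obtain

$$\liminf_{n\to\infty}p_n(y)\ge-w'(y),\qquad\text{where } p_n(y)=\frac Lv\,\mathbb P\big(H_n=\lfloor m(L)+yL/v\rfloor+1\big).$$

Both $p_n$ and $-w'$ are probability densities. By dominated convergence,

$$\int|p_n+w'|=2\int(-w'-p_n)_+\to0 .$$

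The map $y\mapsto\lceil m(L)+yL/v\rceil$ sends these two densities to the two laws in (b), and it cannot increase total variation distance. ∎

**Proof of (c).** Apply Lemma 6 with $n_k=\lceil e^k\rceil$ and $t=2\log k$. By the Borel–Cantelli lemma, almost surely

$$H_{n_k}=m(k)+O(k\log k).$$

In the standard coupling $H_n$ is nondecreasing, and $m(k+1)-m(k)=O(k)$. The estimate therefore extends to all $n$. ∎

## References

1. E. Aïdékon, Convergence in law of the minimum of a branching random walk, *Ann. Probab.* 41 (2013).
2. D. Aldous, Probability distributions on cladograms, in *Random Discrete Structures*, IMA Vol. Math. Appl. 76, Springer, 1996, 1–18.
3. D. Aldous and S. Janson, The critical beta-splitting random tree II: Overview and open problems, arXiv:2303.02529.
4. D. Aldous and S. Janson, The critical beta-splitting random tree III: The exchangeable partition representation and the fringe tree, arXiv:2412.09655.
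5. D. Aldous and B. Pittel, The critical beta-splitting random tree I: Heights and related results, *Ann. Appl. Probab.* 35 (2025), 158–195.
6. J. Berestycki, S. C. Harris and A. E. Kyprianou, Traveling waves and homogeneous fragmentation, *Ann. Appl. Probab.* 21 (2011), 1749–1794.
7. D. Buraczewski, A. Iksanov and B. Mallein, On the derivative martingale in a branching random walk, *Ann. Probab.* 49 (2021).
8. B. Chauvin and A. Rouault, Connecting Yule process, bisection and binary search tree via martingales, *J. Iranian Statist. Soc.* 3 (2004).
9. Y. R. Chorbadzhiyska, M. Minchev and M. Savov, Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory, arXiv:2608.18320.
10. P.-A. Corre, Oscillations in the height of the Yule tree and application to the binary search tree, arXiv preprint, 2014.
11. J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *Séminaire Brelot–Choquet–Deny, Théorie du potentiel* 4 (1959–60).
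12. R. Durrett and T. M. Liggett, Fixed points of the smoothing transformation, *Z. Wahrsch. Verw. Gebiete* 64 (1983).
13. M. Fang and O. Zeitouni, Slowdown for time inhomogeneous branching Brownian motion, *J. Stat. Phys.* 149 (2012).
14. H. Ma, The height of discrete-time critical beta-splitting trees, arXiv:2609.14329.
15. H. Ma, Extremal separation times and clade-count dynamics in fragmentation trees: a freezing transition, arXiv:2609.14325.
16. P. Maillard and O. Zeitouni, Slowdown in branching Brownian motion with inhomogeneous variance, arXiv:1307.3583.
17. B. Mallein, Maximal displacement of a branching random walk in time-inhomogeneous environment, arXiv:1307.4496.
18. J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Power-like delay in time inhomogeneous Fisher–KPP equations, *Comm. Partial Differential Equations* 40 (2015).
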